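\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\stmt}[2]{\par\medskip\noindent{\bf #1}\quad{\it #2}\par\medskip}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\quad}
\newcommand{\qed}{\hfill$\Box$\par\medskip}
\newcommand{\E}{\mathcal E}

\begin{document}

\begin{center}
{\Large\bf A closed recursion for the Hurwitz numbers\\ of a Riemann surface, and its optimality}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We express the addition of a handle to the target through the cut-and-join operator. This completes the recursion of Li, Zhao and Zheng, which lacks initial values in positive target genus. The completed recursion gives the Hurwitz numbers of degree $k$ for all ramification types at polynomial cost per type, hence in $\exp(O(\sqrt k))$ steps, up to a polynomial in the genus. By reducing Hurwitz numbers modulo primes, we show that for every target genus the exponent $1/2$ is optimal even for a single number, unless the counting exponential time hypothesis fails.
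\end{abstract}

\section{Introduction}

Let $\Sigma^h$ be a compact connected Riemann surface of genus $h$, and let $\alpha=(\alpha_1,\dots,\alpha_m)$ be a partition of $k$. Consider connected coverings $\Sigma^g\to\Sigma^h$ of degree $k$ with ramification type $\alpha$ over one point and simple ramification over
$$r=k+m-2kh-2+2g$$
other fixed points. The Hurwitz number $\mu^{g,k}_{h,m}(\alpha)$ counts these coverings with weight $1/|\mathrm{Aut}|$. Put
$$\Phi_h=\sum_{g,\alpha}\mu^{g,k}_{h,m}(\alpha)\frac{u^r}{r!}\,p_{\alpha_1}\cdots p_{\alpha_m},\qquad Z_h=\exp\Phi_h .$$

Li, Zhao and Zheng [LZZ] proved a recursion in $r$ for every $h$, extending the case $h=0$ of [GJ], [GJV]. It is equivalent to $\partial Z_h/\partial u=WZ_h$, where
$$W=\frac12\sum_{i,j\ge1}\Big(ij\,p_{i+j}\frac{\partial^2}{\partial p_i\partial p_j}+(i+j)p_ip_j\frac{\partial}{\partial p_{i+j}}\Big).$$
For $h>0$ it does not determine the numbers with $r=0$, which we call the \emph{initial values}. They can be found from Frobenius' character formula (see [LZ], [MSS]), or from gluing formulas with several special points [MMN], [Z]. Let $P(k)=\exp(\pi\sqrt{2k/3}+O(\log k))$ be the number of partitions of $k$. The character table has $P(k)^2$ entries, and the quadratic term of the recursion in [LZZ] runs over $P(k)^{\sqrt2+o(1)}$ pairs of partitions. For $h=0$ and $\alpha=(1^k)$ there is a recursion of polynomial cost [DYZ]. Recent work treats large genus asymptotics [ALR], [Li]. Complexity questions about Hurwitz numbers are discussed in [P], and a single character of the symmetric group is known to be \#P-hard to compute [He], [IPP].

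In this paper we close the recursion for all $h$, and we determine the exponent of its cost. Define operators $O(z)$ and $T_i$ by
\begin{equation}
O(z)=\Big[\frac{\partial}{\partial p_1},\,e^{zW}p_1e^{-zW}\Big],\qquad
\frac{O(z)O(-z)-1}{e^z-2+e^{-z}}=2\sum_{i\ge0}T_i\frac{z^{2i}}{(2i)!}.
\end{equation}
Give $p_i$ weight $i$. For $f$ homogeneous of weight $k$, put $Kf=f_k$, where
\begin{equation}
f_0=f,\qquad jf_j=\sum_{i=1}^j(-1)^{i-1}T_if_{j-i}.
\end{equation}

\stmt{Theorem A}{All $\mu^{g,k}_{h,m}(\alpha)$, including the initial values, are determined by
\begin{equation}
Z_0|_{u=0}=e^{p_1},\qquad Z_{h+1}=KZ_h,\qquad \frac{\partial Z_h}{\partial u}=WZ_h .
\end{equation}
For given $k$ and $g\ge h$, this yields the $P(k)$ numbers $\mu^{g,k}_{h,m}(\alpha)$, $\alpha\vdash k$, in a total of $P(k)(g+k)^{O(1)}$ bit operations.}

Up to the polynomial factor, this is the size of the table. One might still hope for a much shorter route to a single entry. The counting exponential time hypothesis (\#ETH) states that, for some $c>0$, the solutions of a 3-CNF formula in $n$ variables cannot be counted in time $e^{cn}$. It follows from the usual exponential time hypothesis.

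\stmt{Theorem B}{Fix any $h\ge0$. The permanent of a $0/1$ matrix with $n$ nonzero entries can be computed in polynomial time from numbers $\mu^{g,k}_{h,m}(\alpha)$ with $k\le n^2e^{O(\sqrt{\log n})}$ and $g=O(k^2)$. Hence there is a constant $C$ such that, under \#ETH, no algorithm computes $\mu^{g,k}_{h,m}(\alpha)$ in time
$$(g+k)^{O(1)}\exp\big(\sqrt k\,e^{-C\sqrt{\log k}}\big).$$}

Thus, under \#ETH, the optimal dependence on the degree is $\exp(k^{1/2+o(1)})$ for every target. The initial values are already hard by themselves.

\stmt{Theorem C}{Fix any $h\ge1$. The same permanent can be computed in polynomial time from initial values with $k\le n^3e^{O(\sqrt{\log n})}$. Hence the initial values are \#P-hard for unary input, and under \#ETH they cannot be computed in time $\exp(O(k^{1/3-\epsilon}))$ for any $\epsilon>0$.}

\head{Remark} For $h=1$ the initial values count square-tiled surfaces in a stratum. The first initial values are:
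$$\begin{array}{|c|c|c|c|c|c|c|}\hline
\alpha&(1,1)&(3)&(1,1,1)&(1,3)&(2,2)&(1,1,1,1)\\ \hline
h=1&3/2&3&4/3&9&7&7/4\\ \hline
h=2&15/2&135&220/3&8505&3760&5275/4\\ \hline
\end{array}$$

Theorem A is proved in Section 2. Section 3 converts a permanent into a problem on small integers, which Section 4 solves with Hurwitz numbers.

\section{Partitions and the handle operator}

We use the following standard facts, see [M, Chapter I] and [JK, 2.7]. For a partition $\lambda$, let $H_\lambda$ be the product of its hook lengths, $\kappa(\lambda)$ the sum of its contents, $\chi^\lambda$ the character and $s_\lambda$ the Schur function. Frobenius' formula [LZ, Appendix] and the diagonalization of $W$ [G] read
\begin{equation}
Z_h=\sum_\lambda H_\lambda^{2h-1}e^{u\kappa(\lambda)}s_\lambda,\qquad Ws_\lambda=\kappa(\lambda)s_\lambda .
\end{equation}

Call the integers $\lambda_i-i$ $(i\ge1)$ \emph{beads}, and the other integers \emph{holes}. Hooks of length $d$ correspond to pairs of a bead $x$ and a hole $x-d$. A \emph{move} of length $d$ takes a bead $x$ to a hole $x+d$. It adds boxes of contents $x+1,\dots,x+d$, and its sign is $-1$ to the number of beads it passes. By the Murnaghan--Nakayama rule, for any ordering of the parts of $\beta$, the value $\chi^\lambda(\beta)$ is the signed number of sequences of moves of these lengths from $\emptyset$ to $\lambda$.

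We write $\lambda=(\xi_1,\dots,\xi_t|\eta_1,\dots,\eta_t)$, both lists decreasing, if the nonnegative beads are the $\xi_i$ and the negative holes are the $-1-\eta_i$. Then $|\lambda|=\sum(\xi_i+\eta_i+1)$ and
\begin{equation}
\kappa(\lambda)=\sum_i\binom{\xi_i+1}2-\sum_i\binom{\eta_i+1}2,\qquad
H_\lambda=\frac{\prod_i\xi_i!\,\eta_i!\ \prod_{i,j}(\xi_i+\eta_j+1)}{\prod_{i<j}(\xi_i-\xi_j)(\eta_i-\eta_j)}.
\end{equation}

The use of commutators of $W$ with $p_1$ goes back to Lehn [Le] and Lascoux--Thibon [LT]. That the even moments of hook lengths are quadratic in shifted power sums is due to Chen, M\"oller and Zagier [CMZ]. The next lemma combines these ideas.

\stmt{Lemma 2.1}{$Ks_\lambda=H_\lambda^2s_\lambda$.}

\head{Proof} The operator $e^{zW}p_1e^{-zW}$ adds a box of content $c$ with weight $e^{cz}$, and $\partial/\partial p_1$ removes a box. In the commutator, the terms that add and remove different boxes cancel. Let $n_x$ be $1$ at beads and $0$ at holes. Then $O(z)$ has eigenvalue $\sum_c(n_{c-1}-n_c)e^{cz}$ on $s_\lambda$.

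Put $\rho_d=\sum_xn_x(1-n_{x-d})$ for $d\in\mathbb Z$. The coefficient of $e^{dz}$ in the eigenvalue of $O(z)O(-z)$ is
$$\sum_c(n_{c-1}-n_c)\big((1-n_{c-d})-(1-n_{c-d-1})\big)=\rho_{d-1}-2\rho_d+\rho_{d+1}.$$
For $d>0$, $\rho_d$ is the number of hooks of length $d$, and $\rho_{-d}-\rho_d=\sum_x(n_x-n_{x+d})=d$. Also $\rho_0=0$. So this eigenvalue is
$$1+(e^z-2+e^{-z})\sum_{d>0}\rho_d(e^{dz}+e^{-dz}).$$
Hence $T_i$ multiplies $s_\lambda$ by the $i$-th power sum of the squared hook lengths. Equation (1.2) is Newton's identity, and the $k$-th elementary symmetric function of these $k$ squares is $H_\lambda^2$. \qed

To pass from $Z_h$ to $\Phi_h$ we use evaluation and interpolation on a downward closed set, as in [HS].

\stmt{Lemma 2.2}{Let $Z$ be a series in $p_1,p_2,\dots$ with constant term $1$ over a commutative $\mathbb Q$-algebra. Then $\log Z$ can be computed up to weight $k$ in $P(k)k^{O(1)}$ operations.}

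\head{Proof} Let $I=\{a\in\mathbb Z_{\ge0}^k:\sum ia_i\le k\}$, so that $|I|\le(k+1)P(k)$. We evaluate a polynomial of weight at most $k$ at all points of $I$ in two stages. First we pass from the basis $\prod p_i^{a_i}$ to the basis $\prod\binom{p_i}{a_i}$, one variable at a time. This never raises an index, so it stays in $I$. Then we pass from coefficients to values, again one variable at a time. Since $\binom ba=0$ for $a>b\ge0$, an entry indexed by $I$ depends only on entries indexed by $I$. Each of these $2k$ steps is triangular and invertible on every line of $I$ in one coordinate direction. So evaluation and its inverse cost $P(k)k^{O(1)}$ operations.

Evaluate the homogeneous parts $Z_{(1)},\dots,Z_{(k)}$. At each point of $I$, the identity $dZ_{(d)}=\sum_{j=1}^djF_{(j)}Z_{(d-j)}$ gives the values of the homogeneous parts of $F=\log Z$. Now interpolate. \qed

\head{Proof of Theorem A} The equations (1.3) follow from (2.1), Lemma 2.1 and $\sum_\lambda s_\lambda/H_\lambda=e^{p_1}$. They clearly determine every $Z_h$.

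We compute in the monomial basis in weights at most $k+1$. The matrices of $W$, $p_1$ and $\partial/\partial p_1$ have $O(k^2)$ nonzero entries in each column, all integers of size $k^{O(1)}$. So one application costs $P(k)k^{O(1)}$ operations. By (1.1), each $T_i$ with $i\le k$ is a rational combination of $k^{O(1)}$ words of length $O(k)$ in these three operators. Hence $K$ costs $k^{O(1)}$ applications. We form $K^he^{p_1}$, apply $W$ up to $2g+2k$ times, and use Lemma 2.2 over $\mathbb Q[u]/(u^{2g+2k+1})$.

The linear steps form polynomially many layers, whose coefficients have polynomial bit length over a common denominator. The only other step is the logarithm of a series in two variables, truncated at polynomial order. So all numbers that occur have $(g+k)^{O(1)}$ bits. \qed

\section{Numerical matchings}

A \emph{system of range $R$} consists of three lists $a_i,b_i,c_i$ $(1\le i\le w)$ of integers in $[0,R]$, with
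$$w\le R,\qquad w\equiv1\pmod 6,\qquad \sum a_i+\sum b_i=\sum c_i .$$
A \emph{solution} is a pair of permutations $(\sigma,\tau)$ with $a_{\sigma(i)}+b_{\tau(i)}=c_i$ for all $i$. Let $N$ be the number of solutions. To reach the exponent $1/2$ we need hard systems of almost linear range. The construction uses Bene\v s routing [Be] and the convexity idea of Behrend [B]. Grids of high dimension are used for lower bounds in [MS].

\stmt{Lemma 3.1}{From a square $0/1$ matrix $A$ with $n$ nonzero entries one can construct, in polynomial time, a system of range $R\le ne^{O(\sqrt{\log n})}$ and an integer $\delta\ge0$ such that $N=2^\delta\,\mathrm{per}A$ and $N\le4^R$.}

\head{Proof} The permanent counts the perfect matchings of a bipartite graph with $n$ edges and sides $U,V$ of equal size. We may assume that no vertex is isolated.

\head{Step 1.} Replace a vertex of degree greater than $3$ by a path of length two. Give two of its edges to one end and the rest to the other end. This preserves the number of perfect matchings. Repeating it, we make all degrees at most $3$, with $|U|=|V|=O(n)$. By K\"onig's edge colouring theorem, the edges split into three matchings.

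\head{Step 2.} Let $d=\lceil\sqrt{\log n}\,\rceil$, and let $M$ be the least even integer with $M^d\ge2|U|$. Then $M\le e^{O(\sqrt{\log n})}$ and $M^d\le 3^d\cdot2|U|$. Place $U$ at distinct points of the grid $\{0,\dots,M-1\}^d$ with even coordinate sum, and $V$ at distinct points with odd sum. Extend each of the three matchings to a permutation of the grid.

Every permutation $\pi$ of the grid is a product of $2d-1$ permutations that change only coordinate $1,2,\dots,d,\dots,2,1$ respectively. To see this, let $\bar x$ denote the last $d-1$ coordinates of $x$. The bipartite multigraph with an edge from $\bar x$ to $\overline{\pi x}$ for each $x$ is $M$-regular, so it has a proper edge colouring by $0,\dots,M-1$. Change the first coordinate of $x$ to its colour, move $\bar x$ to $\overline{\pi x}$ within each colour by induction, and finally correct the first coordinate.

Each edge of the graph thus receives a walk in the grid, made of $2d-1$ straight segments and of odd length. At each stage at most $M$ walks of one matching use a given line. So each point is visited at most $6dM$ times.

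\head{Step 3.} Subdivide every edge along its walk. The walks have odd length, so the number of perfect matchings is unchanged. Add at most five isolated edges, placed on an edge of the grid, so that the number $w$ of edges is $1$ modulo $6$. We keep the names $U,V$ for the two sides. Every vertex $v$ now has a position $x(v)$, adjacent vertices have adjacent positions, and each position carries at most $J=6dM+5$ vertices. Distinguish the vertices at one position by labels $\iota(v)\in[0,J)$.

\head{Step 4.} Form three lists of $w$ vectors.
\begin{itemize}
\item Each $v\in U$ puts $\deg v$ vectors $(x(v),t,\iota(v),0)$ in the first list. One has $t=1$, and the others have $t=0$.
\item Each $v'\in V$ puts $\deg v'$ vectors $(x(v'),t,0,\iota(v'))$ in the second list. One has $t=0$, and the others have $t=1$.
\item Each edge $vv'$ puts $(x(v)+x(v'),1,\iota(v),\iota(v'))$ in the third list.
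\end{itemize}
Read the vectors as integers in the mixed radix $(2M,\dots,2M,3,J,J)$. No carries occur in $a_i+b_j$. We obtain a system of range $R=3J^2(2M)^d$.

In a solution, let $x_i,x_i'$ be the positions of the two summands of $c_i$. The sum
$$\sum|x_i-x_i'|^2=2\sum|x_i|^2+2\sum|x_i'|^2-\sum|x_i+x_i'|^2$$
depends only on the lists, and it equals $\sum_{vv'}|x(v)-x(v')|^2=w$. By parity each term is at least $1$, so each term is $1$. An edge of the grid is determined by its midpoint. Using the labels, we see that the summands of the vector of $vv'$ come from $v$ and $v'$. Their entries $t$ are $(1,0)$ or $(0,1)$. The edges of the first kind form a perfect matching, and each perfect matching arises from $\prod_v(\deg v-1)!=2^\delta$ solutions. Finally, $N\le\prod_v(\deg v)!\le4^w$. \qed

\section{Hurwitz numbers over $\Sigma^h$ modulo a prime}

Put $q=e^u$ and $s=2h-1$. Let $D(\alpha;q)$ and $C(\alpha;q)$ be the results of applying $\prod_i\alpha_i\,\partial/\partial p_{\alpha_i}$ to $Z_h$ and $\Phi_h$ and setting $p=0$. Then
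\begin{equation}
D(\alpha;q)=\sum_{\lambda\vdash k}H_\lambda^s\chi^\lambda(\alpha)q^{\kappa(\lambda)},\qquad
C(\alpha;q)=\sum_\pi(-1)^{|\pi|-1}(|\pi|-1)!\prod_{S\in\pi}D(\alpha_S;q).
\end{equation}
Here $\pi$ runs over the set partitions of $\{1,\dots,m\}$, and $\alpha_S=(\alpha_i)_{i\in S}$. We call a sum of this shape a \emph{cumulant}. The Laurent polynomial $C(\alpha;q)$ has exponents of absolute value at most $\binom k2$. Its $r$-th derivative in $u$ at $0$ is the Hurwitz number with $r$ simple branch points, multiplied by $|\mathrm{Aut}\,\alpha|\prod\alpha_i$. So a Vandermonde system recovers $C(\alpha;q)$ in polynomial time from the Hurwitz numbers with $r\le k^2$.

Throughout this section we fix a system of range $R$ and a prime $\ell\equiv1\pmod 9$ with $1000R<\ell\le2000R$. Our aim is to find $N$ modulo $\ell$. Recall that $\ell\nmid H_\nu$ exactly when $\nu$ is an \emph{$\ell$-core}, that is, when $x-\ell$ is a bead for every bead $x$.

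We first treat $h\ge1$. Let $\theta(\nu)$ be the number of even nonnegative beads of $\nu$ minus the number of its even negative holes. A move from an odd to an even position raises $\theta$ by $1$, a move from an even to an odd position lowers it by $1$, and other moves preserve it. The next lemma shows that extra parts equal to $\ell$ measure $\theta$.

\stmt{Lemma 4.1}{Let $h\ge1$, and let $\beta$ be a list of positive integers with $w$ odd entries. Let $Y(y)\in\mathbb F_\ell[y^{\pm1}]$ be the cumulant of the sums
\begin{equation}
\sum_{\nu\ \ell\text{-core},\ |\nu|=|\beta_S|}H_\nu^s\chi^\nu(\beta_S)(-1)^{\kappa(\nu)}y^{\theta(\nu)} .
\end{equation}
Then $Y$ can be computed in polynomial time from $C((\beta,\ell^j);-1)$ and $C(1^j;-1)$, $j\le2w$. Here $\ell^j$ and $1^j$ denote $j$ equal parts.}

\head{Proof} We work modulo $t^{2w+1}$ and put
$$G_S(t)=\sum_j\frac{D((\beta_S,\ell^j);-1)}{j!}\Big(\frac{-t}{\ell^s}\Big)^j.$$
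Differentiating $\log Z_h$ at $p_\ell=-\ell^{1-s}t$, with the other variables zero, shows that the same series formed from $C((\beta,\ell^j);-1)$ is the cumulant of the $G_S/G_\emptyset$.

If $\chi^\lambda(\beta_S,\ell^j)\ne0$, then at least $j$ hook lengths of $\lambda$ are divisible by $\ell$. Since $j<\ell$, the series $G_S$ is $\ell$-integral, and modulo $\ell$ only those $\lambda$ with exactly $j$ such hooks contribute. Such a $\lambda$ is given by its core $\nu\vdash|\beta_S|$ and its quotient $(\lambda^1,\dots,\lambda^\ell)$ of total size $j$. There are $j!/\prod H_{\lambda^i}$ sequences of moves of length $\ell$ from $\nu$ to $\lambda$, all with the same sign $\varepsilon$. So
$$\chi^\lambda(\beta_S,\ell^j)=\frac{\varepsilon\,j!}{\prod H_{\lambda^i}}\chi^\nu(\beta_S),\qquad H_\lambda=\ell^j\,H'_\lambda\prod H_{\lambda^i},$$
where $H'_\lambda$ is the product of the hook lengths prime to $\ell$.

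We claim that $H'_\lambda\equiv(-1)^j\varepsilon H_\nu$. Shift the beads by a large constant, and let $l_1>l_2>\cdots$ be the nonnegative ones. The hook lengths are the union of the lists $1,\dots,l_i$, with the differences $l_i-l_{i'}$ $(i<i')$ removed. A move from $l$ to $l+\ell$ therefore multiplies $H'$ by a number congruent to $(\ell-1)!\equiv-1$, and by $\prod_{l_i\not\equiv l}|l-l_i|/|l+\ell-l_i|$. The latter is congruent to the sign of the move, which proves the claim.

Let $x_i$ be the largest bead of $\nu$ in the $i$-th residue class modulo $\ell$. Adding a box of content $c$ to $\lambda^i$ moves the bead at $x_i+\ell c$ by $\ell$. Hence
$$\kappa(\lambda)\equiv\kappa(\nu)+\sum_i\Big(\big(x_i+\tfrac{\ell+1}2\big)|\lambda^i|+\kappa(\lambda^i)\Big)\pmod 2.$$
Adding or removing the top bead of a class changes the parity of $x_i$. It follows that the number of even $x_i$ is $(\ell-1)/2+2\theta(\nu)$. Put
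$$\zeta(t)=\sum_\lambda H_\lambda^{s-1}(-1)^{\kappa(\lambda)}t^{|\lambda|}=\exp\sum_{j\ge1}C(1^j;-1)\frac{t^j}{j!},\qquad t'=(-1)^{(\ell+1)/2}t.$$
As $s$ is odd, $\varepsilon^{s+1}=1$, and summing over the quotients gives
$$G_S\equiv\sum_\nu H_\nu^s\chi^\nu(\beta_S)(-1)^{\kappa(\nu)}\prod_i\zeta\big((-1)^{x_i}t'\big).$$
Thus $G_S/G_\emptyset$ is congruent to (4.2) at $y=\zeta(t')^2/\zeta(-t')^2=1+4t'+\cdots$. So we know $Y$ modulo $(y-1)^{2w+1}$.

If $\chi^\nu(\beta_S)\neq0$, then $|\theta(\nu)|$ is at most the number of odd entries of $\beta_S$. Hence $y^wY$ is a polynomial of degree at most $2w$, and it is determined. \qed

The coefficient of $y^w$ in $Y$ is governed by an extremal property of cores.

\stmt{Lemma 4.2}{Let $B_1,\dots,B_j$ be even integers greater than $\ell+1$, with $j\ge1$, and put $L_i=2\ell-1+B_i$. Let $\gamma$ be a list of even integers in $((\ell+1)/2,\ell)$. Suppose that $\nu$ is an $\ell$-core with $\theta(\nu)=j$ and $\chi^\nu(\gamma,L_1,\dots,L_j)\ne0$. Then $|\gamma|\ge\sum B_i$. If equality holds, then $j=1$, the list $\gamma$ consists of two entries $e,f$ in some order, and
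$$\nu=\nu_{e,f}:=(\ell+e-1,\,e-1,\,0\,|\,\ell+f-1,\,f-1,\,0).$$}

\head{Proof} Write $x_+=\max(x,0)$ and define
$$\varphi(x)=\begin{cases}(x+1)_++(-x-\ell)_+,&x\text{ odd},\\ -(x-\ell+1)_+-(-x)_+,&x\text{ even}.\end{cases}$$
Let $\Psi$ be the sum of $\varphi$ over the nonnegative beads minus its sum over the negative holes. Then $\Psi(\emptyset)=0$, and a move from $y$ to $x$ changes $\Psi$ by $\varphi(x)-\varphi(y)$.

We have $\Psi(\nu)\ge0$. Indeed, the negative terms come from even beads $x>\ell$ and odd holes $y<-\ell$. In a core they are cancelled by the odd bead $x-\ell$ and the even hole $y+\ell$.

Choose a sequence of moves from $\emptyset$ to $\nu$ in which the entries of $\gamma$ come first. A move of even length $d$ raises $\Psi$ by at most $d$. Equality requires that it start at an odd position $\ge-1$, or end at an even position $\le0$. Since $\theta(\nu)=j$, the move of length $L_i$ goes from an odd $y_i$ to an even $x_i$, and
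$$\varphi(x_i)-\varphi(y_i)\le-(x_i-\ell+1)+(y_i+\ell)=-B_i.$$
Equality requires $x_i\ge\ell-1$ and $y_i\le-\ell$. Summing gives $|\gamma|\ge\sum B_i$.

Suppose that equality holds. The even moves can then only carry the bead at $-1$ up to a position $e-1$, and the hole at $0$ down to a position $-f$. Here $e,f\ge0$ are the sums of two complementary sublists of $\gamma$. The odd moves do not touch these positions.

If $x_i>\ell-1$, then $x_i-\ell$ is a positive odd bead, so $x_i=\ell+e-1$. If $x_i=\ell-1$, then $-1$ is a bead, so $e=0$ and again $x_i=\ell+e-1$. The $x_i$ are distinct, so $j=1$. Then $B_1=e+f$ gives $y_1=-\ell-f$.

If $e>\ell+1$, then $e-1-\ell$ would be a second positive even bead, which is impossible. If $f>\ell+1$, then $\ell-f$ would be a negative odd hole other than $-1$ and $y_1$, which is also impossible. So each sublist has at most one entry. Neither is empty, because $e+f>\ell+1$. \qed

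\stmt{Lemma 4.3}{For $h\ge1$, the residue of $N$ modulo $\ell$ can be computed in time $R^{O(1)}$ from polynomials $C(\alpha;q)$ with $|\alpha|=O(R^2)$.}

\head{Proof} Let $T=\lfloor\ell/3\rfloor$. Let $\beta$ consist of the $2w$ even entries $2(T+a_i)$ and $2(T+3R+b_i)$, and the $w$ odd entries
$$L_i=2\ell-1+B_i,\qquad B_i=2(2T+3R+c_i).$$
The even entries lie in $((\ell+1)/2,\ell)$, their sum is $\sum B_i$, and $\ell<B_i-1<2\ell$. Lemma 4.1 gives $Y$, using only partitions of size $O(w\ell)=O(R^2)$.

Consider a nonzero term of the coefficient of $y^w$. In every block, $\theta(\nu)$ equals the number of odd entries. Summing the inequality of Lemma 4.2 over the blocks, we see that every block contains an odd entry and gives equality. So every block has the form $\{L_i,e,f\}$ with $e+f=B_i$. Two even entries of the first kind have sum less than $B_i$, and two of the second kind have sum greater than $B_i$. Thus these set partitions correspond to the $N$ solutions, and $e\ne f$.

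Such a block has the two cores $\nu_{e,f}$ and $\nu_{f,e}$, both with $\theta=1$. The only moves that produce $\nu_{e,f}$, in the order $e,f,L_i$, are
$$-1\to e-1,\qquad -f\to0,\qquad -\ell-f\to\ell+e-1.$$
They pass $0$, $f-2$ and $\ell+f-1$ beads, so the character is $1$. By (2.2) and Wilson's theorem,
$$H_{\nu_{e,f}}\equiv\big(e\,(e-2)!\big)^2\big(f\,(f-2)!\big)^2(B_i-1)^4\not\equiv0.$$
Also $\kappa(\nu_{e,f})=\psi(e)-\psi(f)$, where $\psi(e)=\binom{\ell+e}2+\binom e2$. Put $\omega(e)=(-1)^{\psi(e)}(e\,(e-2)!)^{2s}$. The block has weight $2(B_i-1)^{4s}\omega(e)\omega(f)$, and so
$$[y^w]\,Y=N\cdot(-1)^{w-1}(w-1)!\,2^w\prod_i(B_i-1)^{4s}\prod_{e\in\beta,\ e\text{ even}}\omega(e).$$
The factor multiplying $N$ is a known unit of $\mathbb F_\ell$. \qed

For $h=0$ the power of $H_\lambda$ is negative, so cores no longer dominate and a different argument is needed.

\stmt{Lemma 4.4}{The conclusion of Lemma 4.3 also holds for $h=0$.}

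\head{Proof} Write $\ell=9T+1$, and let $\gamma$ consist of the $3w$ numbers
$$T+4R+a_i,\qquad T+8R+b_i,\qquad T-12R-c_i.$$
They lie in $(3T/4,3T/2)$, so a sublist with sum $3T$ has three entries. The offsets $4R,8R,-12R$ force one entry of each kind. Hence there are $w!\,N$ ways to distribute $\gamma$ into $w$ ordered groups of sum $3T$. Put $\alpha=(3\gamma_1,\dots,3\gamma_{3w},w)$, a partition of $w\ell<\ell^2$.

We have $H_\lambda^{-1}=\chi^\lambda(1)/|\lambda|!$. Therefore $(-\ell)^wC(\alpha;q)$ is $\ell$-integral, and a term of (4.1) survives modulo $\ell$ only if $\ell$ divides every $|\alpha_S|$. For $\lambda\vdash j\ell$ with $j\le w$, a permutation of order $\ell$ gives $\chi^\lambda(1)\equiv\chi^\lambda(\ell^j)$, and Wilson's theorem gives $(j\ell)!/(-\ell)^j\equiv j!$. Also $\ell\mid\kappa(\lambda)$ when $\chi^\lambda(\ell^j)\ne0$. Put
$$X_S(Q)=\frac1{j!}\sum_\lambda\chi^\lambda(\ell^j)\chi^\lambda(\alpha_S)Q^{\kappa(\lambda)/\ell}\quad\text{if }|\alpha_S|=j\ell,$$
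and $X_S=0$ if $\ell\nmid|\alpha_S|$. Let $X$ be the cumulant of the $X_S$. We have shown that
\begin{equation}
(-\ell)^wC(\alpha;q)\equiv X(q^\ell)\pmod\ell.
\end{equation}

We now study $X$ over $\mathbb C$, using the operators of Okounkov and Pandharipande [OP, Section 2]. For $a\ne0$, the operator $\E_a(z)$ acts on Schur functions by taking a bead $x$ to a hole $x-a$ in all possible ways, with the usual sign and the weight $e^{z(x+(1-a)/2)}$. For $a>0$, the operator $\E_{-a}(0)$ is multiplication by $p_a$. With $\varsigma(z)=e^{z/2}-e^{-z/2}$,
\begin{equation}
[\E_a(z),\E_b(z')]=\varsigma(az'-bz)\,\E_{a+b}(z+z')\qquad(a+b\ne0).
\end{equation}
Let $\langle\cdot\rangle$ denote the constant term. Then $j!\,X_S(e^v)=\langle\E_\ell(v)^j\prod_{i\in S}p_{\alpha_i}\rangle$. Commute each $p_{3\gamma_i}$ to the left, where it kills the constant term. This gives
\begin{equation}
j!\,X_S(e^v)=\prod_{i\in S,\ i\le3w}\varsigma(3\gamma_iv)\ \sum\big\langle\E_{d_1}(v)\cdots\E_{d_j}(v)\,F\big\rangle.
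\end{equation}
Here $F=p_w$ if $S$ contains the last part of $\alpha$, and $F=1$ otherwise. The sum runs over the distributions of these $\gamma_i$ into $j$ ordered groups, and $d_n$ is $\ell$ minus three times the sum of the $n$-th group. In particular $d_n\equiv1\pmod3$.

Put $v=v_0+\epsilon$ with $v_0=4\pi\sqrt{-1}/3$. Then $\varsigma(3\gamma_iv)=3\gamma_i\epsilon+O(\epsilon^2)$. By (4.4) the operators $\E_{d_n}(v_0)$ commute. If some $d_n$ is negative, we may place that operator on the left, and the constant term vanishes at $v_0$.

If $F=1$, then $\sum d_n=0$, so some $d_n$ is negative and the sum in (4.5) is $O(\epsilon)$. Hence every set partition with more than one block contributes $O(\epsilon^{3w+1})$ to $X$. For the single block we have $j=w=\sum d_n$, so only the $w!\,N$ distributions with all $d_n=1$ contribute at order $\epsilon^{3w}$. Expanding $p_w$ in hook Schur functions gives
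$$\langle\E_1(v)^wp_w\rangle=\sum_b(-1)^b\binom{w-1}be^{vw(w-1-2b)/2}=\varsigma(wv)^{w-1}.$$
At $v_0$ this equals $(-3)^{(w-1)/2}$. With $Q_0=e^{v_0}$ and $1+y=e^\epsilon$, we conclude that
$$[y^{3w}]\,X\big(Q_0(1+y)\big)=N\cdot(-3)^{(w-1)/2}\prod_i3\gamma_i.$$
The left side is a $\mathbb Z[Q_0]$-linear combination of the coefficients of $X$. Send $Q_0$ to a primitive cube root of unity in $\mathbb F_\ell$. By (4.3) we can compute the image of the left side, and the factor multiplying $N$ is a unit. \qed

The initial values give only $q=1$. In that case we isolate a single core. The congruence used below to remove terms from a determinant is of the kind used in [IPP].

\stmt{Lemma 4.5}{For $h\ge1$, the residue of $N$ modulo $\ell$ can be computed in time $R^{O(1)}$ from one value $C(\alpha;1)$ with $|\alpha|=O(R^3)$.}

\head{Proof} Let $t=100R$. For $0\le i\le t$ put $A_i=2\ell i+1$, except that
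$$A_{t-j}=2\ell(t-j)+1-(\ell-1)(130R+c_j)\qquad(1\le j\le w).$$
Let $\alpha$ consist of the $A_i$ and the numbers $(\ell-1)(60R+a_j)$ and $(\ell-1)(70R+b_j)$. All parts are positive, and $k=|\alpha|=(t+1)(\ell t+1)$.

Modulo $\ell$, only cores contribute to (4.1). The core $\nu$ of the block containing $A_t$ has a bead $x$ and a hole $y$ with $x-y=2\ell t+1$. All $x-i\ell$ are beads and all $y+i\ell$ are holes, for $i\ge0$. Hence
$$|\nu|\ge\sum_{i=0}^t\Big((x+\tfrac12-i\ell)_++(-y-\tfrac12-i\ell)_+\Big)\ge\sum_{i=0}^t(2\ell t+1-2i\ell)=k.$$
So there is only one block, and equality forces $\nu=(t\ell,\dots,\ell,0\,|\,t\ell,\dots,\ell,0)$. This is a core, and $C(\alpha;1)\equiv H_\nu^s\chi^\nu(\alpha)$.

By Giambelli's formula, $s_\nu=\det(s_{(i\ell|j\ell)})_{0\le i,j\le t}$. So $\chi^\nu(\alpha)$ is a signed sum of products of hook characters, over permutations $\sigma$ and distributions of the parts among the hooks $(i\ell|\sigma(i)\ell)$. Modulo $\ell-1$, such a hook has size $i+\sigma(i)+1\not\equiv0$, while $A_i\equiv2i+1$ and the other parts vanish. Thus each hook receives exactly one $A_i$, and the numbers $i+\sigma(i)$ are a rearrangement of the numbers $2i$. Comparing sums of squares gives $\sigma=\mathrm{id}$, and the $i$-th hook receives $A_i$. The remaining space in the hook of index $t-j$ is $(\ell-1)(130R+c_j)$. It can be filled only by one part of each of the other two kinds. So there are $N$ distributions.

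For $\beta\vdash2b+1$ we have
$$\chi^{(b|b)}(\beta)=(-1)^b[z^b]\,\frac{\prod_i(1-z^{\beta_i})}{1-z}.$$
This is $(-1)^b$ for one part, and $-2(-1)^b$ for three parts each at most $b$. The hooks of index $t-j$ have $99R\ell\le b<100R\ell$, so their three parts are at most $b$. Hence $\chi^\nu(\alpha)=(-1)^{t(t+1)/2}(-2)^wN$. \qed

\head{Proof of Theorems B and C} Apply Lemma 3.1 to the matrix. By the prime number theorem for progressions, the product of the admissible primes $\ell$ is $\exp((1000/6+o(1))R)$. This exceeds $4^R$ for large $R$, and bounded $R$ can be treated directly. So the residues of $N$ modulo these primes determine $N$, and hence the permanent.

Lemmas 4.3 and 4.4 give the residues from Hurwitz numbers with $k=O(R^2)$ and $r\le k^2$, so that $g=O(k^2)$. Lemma 4.5 gives them from initial values with $k=O(R^3)$. This proves both reductions.

The permanent is \#P-hard [V]. Under \#ETH it cannot be computed in time $\exp(o(n/\log n))$ for $0/1$ matrices with $n$ nonzero entries [D, Theorem 1.3(ii)]. If $k\le n^2e^{C_1\sqrt{\log n}}$ and $C>C_1/2$, then $\sqrt k\,e^{-C\sqrt{\log k}}=o(n/\log n)$. If $k\le n^{3+o(1)}$, then $k^{1/3-\epsilon}=o(n/\log n)$. The two lower bounds follow. \qed

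\head{Remark} The exponents in Theorems A and B differ by a factor $e^{O(\sqrt{\log k})}$, which we have not removed. For the initial values alone we obtain the lower exponent $1/3$ and the upper exponent $1/2$, and we do not determine the true one.

\section*{References}
\begin{description}\itemsep0pt
\item[{[ALR]}] D. Accadia, D. Lewa\'nski \& G. Ruzza, On the large genus of Hurwitz numbers, arXiv:2604.12880.
\item[{[B]}] F. A. Behrend, On sets of integers which contain no three terms in arithmetical progression, Proc. Nat. Acad. Sci. USA 32 (1946).
\item[{[Be]}] V. E. Bene\v s, Mathematical Theory of Connecting Networks and Telephone Traffic, Academic Press, 1965.
\item[{[CMZ]}] D. Chen, M. M\"oller \& D. Zagier, Quasimodularity and large genus limits of Siegel--Veech constants, J. Amer. Math. Soc. 31 (2018).
\item[{[D]}] H. Dell, T. Husfeldt, D. Marx, N. Taslaman \& M. Wahl\'en, Exponential time complexity of the permanent and the Tutte polynomial, ACM Trans. Algorithms 10 (2014), arXiv:1206.1775.
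\item[{[DYZ]}] B. Dubrovin, D. Yang \& D. Zagier, Classical Hurwitz numbers and related combinatorics, Mosc. Math. J. 17 (2017).
\item[{[G]}] I. P. Goulden, A differential operator for symmetric functions and the combinatorics of multiplying transpositions, Trans. Amer. Math. Soc. 344 (1994).
\item[{[GJ]}] I. P. Goulden \& D. M. Jackson, Transitive factorisations into transpositions and holomorphic mappings on the sphere, Proc. Amer. Math. Soc. 125 (1997).
\item[{[GJV]}] I. P. Goulden, D. M. Jackson \& A. Vainshtein, The number of ramified coverings of the sphere by the torus and surfaces of higher genera, Ann. Comb. 4 (2000).
\item[{[He]}] C. T. Hepler, On the complexity of computing characters of finite groups, thesis, University of Calgary, 1994.
\item[{[HS]}] J. van der Hoeven \& \'E. Schost, Multi-point evaluation in higher dimensions, Appl. Algebra Engrg. Comm. Comput. 24 (2013).
\item[{[IPP]}] C. Ikenmeyer, I. Pak \& G. Panova, Positivity of the symmetric group characters is as hard as the polynomial time hierarchy, arXiv:2207.05423.
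\item[{[JK]}] G. James \& A. Kerber, The Representation Theory of the Symmetric Group, Addison-Wesley, 1981.
\item[{[Le]}] M. Lehn, Chern classes of tautological sheaves on Hilbert schemes of points on surfaces, Invent. Math. 136 (1999).
\item[{[Li]}] X. Li, Upper bound of some character ratios and large genus asymptotic behavior of Hurwitz numbers, arXiv:2603.11614.
\item[{[LT]}] A. Lascoux \& J.-Y. Thibon, Vertex operators and the class algebras of symmetric groups, J. Math. Sci. 121 (2004).
\item[{[LZ]}] S. Lando \& A. Zvonkin, Graphs on Surfaces and Their Applications, with an appendix by D. Zagier, Springer, 2004.
\item[{[LZZ]}] A.-M. Li, G. Zhao \& Q. Zheng, The number of ramified covering of a Riemann surface by Riemann surface, Comm. Math. Phys. 213 (2000).
\item[{[M]}] I. G. Macdonald, Symmetric Functions and Hall Polynomials, 2nd ed., Oxford, 1995.
\item[{[MMN]}] A. Mironov, A. Morozov \& S. Natanzon, Complete set of cut-and-join operators in Hurwitz--Kontsevich theory, arXiv:0904.4227.
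\item[{[MS]}] D. Marx \& A. Sidiropoulos, The limited blessing of low dimensionality, Proc. Symposium on Computational Geometry, 2014.
\item[{[MSS]}] S. Monni, J. S. Song \& Y. S. Song, The Hurwitz enumeration problem of branched covers and Hodge integrals, hep-th/0009129.
\item[{[OP]}] A. Okounkov \& R. Pandharipande, Gromov--Witten theory, Hurwitz theory, and completed cycles, Ann. of Math. 163 (2006).
\item[{[P]}] I. Pak, What is a combinatorial interpretation?, arXiv:2209.06142.
\item[{[V]}] L. G. Valiant, The complexity of computing the permanent, Theoret. Comput. Sci. 8 (1979).
\item[{[Z]}] Q. Zheng, Genus expanded cut-and-join operators and generalized Hurwitz numbers, arXiv:1511.00823.
\end{description}

\end{document}
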